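\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\ck}{\check}
\newcommand{\bv}{{\bf v}}
\newcommand{\bw}{{\bf w}}
\newcommand{\ii}{{\bf i}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\im}{\operatorname{im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short construction of the moduli space of affine vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Venugopalan and Xu that regular affine vortices modulo gauge form a smooth manifold whose topology is that of compact convergence. We fix the gauge pointwise near infinity and let the moment map equation take values in a sum of two Sobolev spaces. The problem is then posed on the usual Banach manifold of Sobolev sections over the Riemann sphere. Proofs of the necessary decay estimate and Fredholm theorem are included.
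\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The vortex equation couples a connection on a Riemann surface to a holomorphic section. It comes from the Ginzburg--Landau model \cite{JT} and was extended to Hamiltonian group actions in \cite{CGS, Mundet}. Its finite energy solutions on the plane are called affine vortices. They are the bubbles in the adiabatic limit of Gaio and Salamon \cite{GS}, and counting them leads to the quantum Kirwan map \cite{Ziltener_book, Woodward, Xu_Steenrod}.

Let a compact Lie group $K$ act on a symplectic manifold $(X,\omega)$ with moment map $\mu$. An affine vortex is a pair $\bv=(u,a)$, consisting of a map $u:\C\to X$ with precompact image and a connection form $a$ on $\C\times K$, which has finite energy and satisfies
\[
\bar\partial_a u=0,\qquad F_a+\mu(u)=0.
\]
It represents a class $\beta\in H_2^K(X;\mathbb Z)$. The gauge equivalence classes of such pairs form a space $M^K(\C,X;\beta)$ with the compact convergence topology (Definition \ref{defcct}). A vortex is \emph{regular} if its linearized operator is onto (Definition \ref{defreg}). We reprove the main theorem of Venugopalan and Xu.

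\begin{theorem}[{\cite[Theorem 1.1]{VX}}]\label{main}
Suppose that $K$ acts freely on $\mu^{-1}(0)$, and let $J$ be a $K$-invariant $\omega$-compatible almost complex structure.
\begin{enumerate}
\item The set $M^K(\C,X;\beta)^{\rm reg}$ of classes of regular affine vortices is a smooth manifold of dimension $\dim X-2\dim K+2\langle c_1^K(TX),\beta\rangle$.
\item Its manifold topology is the compact convergence topology.
\end{enumerate}
\end{theorem}

As in \cite{VX}, we do not assume that $X$ is compact or that $\mu$ is proper.

\begin{remark}
The difficulty is that compact convergence only sees bounded regions, while the Fredholm theory needs norms with weights at infinity. In \cite{VX} the two are compared by patching Uhlenbeck gauges on infinitely many annuli, proving a Coulomb gauge theorem in Sobolev spaces of negative order, and recovering the missing derivative by a nonlinear iteration. Injectivity of the charts is shown by unique continuation, and smoothness of the transition maps by a further series of estimates. Two observations make these steps unnecessary.

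First, near infinity we may require $u$ to take values in a fixed local slice of the $K$-action. In this gauge $du$ and $a$ are two complementary components of the covariant derivative $d_au$. So the decay of the energy density bounds them pointwise, and no differential equation has to be solved to find the gauge.

Second, Ziltener's norm \cite{Ziltener_book} forces some components of a variation of $u$ to decay and lets the others tend to a constant. This is what makes nonlinear charts awkward. We drop the distinction, and compensate by allowing $F_a+\mu(u)$ to lie in the sum $L^{p,\delta}+W^{1,p}(\PP)$. The kernel and cokernel do not change (Lemma \ref{compare}). But now $u$ ranges over all $W^{1,p}$ sections of a bundle over $\PP$, and the usual slice argument for a compact base applies.
\end{remark}

\begin{remark}
Several ingredients are due to others. The decay estimate and its proof by a mean value inequality and an isoperimetric inequality come from Gaio--Salamon \cite{GS} and Ziltener \cite{Ziltener_decay, Ziltener_book}. The Fredholm theorem is Ziltener's \cite{Ziltener_book}, and our proof condenses his splitting argument as presented in \cite[Section 4]{VX}. We prove both results because we need them without the hypotheses that $\mu$ is proper and $\dim X>2\dim K$. Gauge fixing by a slice is the unitary gauge of physics, and it is used for auxiliary purposes in Section 6 and the appendix of \cite{VX}. The conformally natural weight $\delta=2-4/p$ is used by Xu \cite{Xu_glue}. The slice argument follows \cite[Section 4.2]{DK} and \cite{CGMS}. Only general facts of analysis are quoted without proof.
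\end{remark}

For algebraic targets the moduli space can also be studied through the classification in \cite{VW} and the obstruction theory of \cite{Woodward}. In the symplectic setting we know of no proof of Theorem \ref{main} other than that of \cite{VX}, on which \cite{Xu_glue, TX, Xu_Steenrod} rely. The appendix of \cite{VX} treats the separate case of the upper half plane, which we do not discuss.

Section \ref{sec2} fixes notation and states the asymptotic estimates. Section \ref{sec3} deduces the theorem from these and two linear results. The deferred proofs are in Sections \ref{sec4}--\ref{sec6}.

\section{Preliminaries}\label{sec2}

We regard $K$ as a group of unitary matrices, fix an invariant inner product on $\mf k$, and put $\mf g=\mf k\otimes\C$, $m=\dim K$ and $2n=\dim X$. The vector field $\mc X_h$ generated by $h\in\mf k$ satisfies $\omega(\mc X_h,\cdot)=d\langle\mu,h\rangle$. We use the metric $\omega(\cdot,J\cdot)$, its Levi-Civita connection $\nabla$ and its exponential map. Define $L_x:\mf k\to T_xX$ and $\Lambda_x:\mf g\to T_xX$ by
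\[
L_xh=\mc X_h(x),\qquad \Lambda_x(\eta+\ii\zeta)=L_x\eta+JL_x\zeta .
\]
Their adjoints are $L_x^*\xi=d\mu(J\xi)$ and $\Lambda_x^*\xi=d\mu(J\xi)+\ii\,d\mu(\xi)$. The orbits in $\mu^{-1}(0)$ are free and isotropic, so $\Lambda_x$ is injective for $x$ near $\mu^{-1}(0)$.

On $\C$ we write $z=s+\ii t$ and $\Delta=\partial_s^2+\partial_t^2$. The disc of radius $r$ about $z$ is $B_r(z)$, and $C_r=\{|z|\ge r\}$.

\subsection{Symplectic vortices}

A \emph{gauged map} $\bv=(u,a)$ consists of $u:\C\to X$ and a $\mf k$-valued form $a=\phi\,ds+\psi\,dt$. Put
\[
d_au=du+L_ua=v_s\,ds+v_t\,dt,\qquad F_a=\partial_s\psi-\partial_t\phi+[\phi,\psi].
\]
The vortex equation is
\begin{equation}\label{vortex}
v_s+Jv_t=0,\qquad F_a+\mu(u)=0.
\end{equation}
The energy density of a solution is $e(\bv)=|v_s|^2+|\mu(u)|^2$, and its energy is $E(\bv)=\int_\C e(\bv)$. An \emph{affine vortex} is a smooth solution with finite energy and precompact image. A gauge transformation $g:\C\to K$ acts by $g\cdot(u,a)=(gu,a')$, where $a'$ is determined by
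\begin{equation}\label{gauge}
dg=ga-a'g .
\end{equation}
This formula shows that a gauge transformation of class $W^{2,p}_\loc$, $p>2$, between smooth gauged maps is smooth. Let $M$ be the set of affine vortices modulo smooth gauge transformations.

\begin{defn}\label{defcct}
Affine vortices $\bv_i$ converge to an affine vortex $\bv_\infty$ in the \emph{compact convergence topology} (c.c.t.) if their images lie in one compact set, $E(\bv_i)\to E(\bv_\infty)$, and $g_i\cdot\bv_i\to\bv_\infty$ in $C^\infty_\loc$ for some gauge transformations $g_i$. A subset of $M$ is open if every sequence converging to one of its points eventually lies in it.
\end{defn}

\subsection{Linearized operators}

A gauged map defines metric connections on $u^*TX$ and on $\C\times\mf k$ by $\nabla^a_s\xi=\nabla_s\xi+\nabla_\xi\mc X_\phi$ and $\nabla^a_sh=\partial_sh+[\phi,h]$, and likewise for $t$. We identify a variation $\eta\,ds+\zeta\,dt$ of $a$ with the $\mf g$-valued function $\alpha=\eta+\ii\zeta$. The infinitesimal gauge action and its formal adjoint are
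\[
\mc L_\bv h=(L_uh,-\nabla^ah),\qquad \mc L_\bv^*(\xi,\alpha)=L_u^*\xi+\nabla_s^a\eta+\nabla^a_t\zeta .
\]
Let $\mc D_\bv$ be the linearization of \eqref{vortex} at a solution. The augmented operator $\hat{\mc D}_\bv=(\mc D_\bv,\mc L_\bv^*)$ of \cite{VX} can be written as
\begin{equation}\label{Dhat}
\hat{\mc D}_\bv\begin{pmatrix}\xi\\ \alpha\end{pmatrix}
=\begin{pmatrix}(\nabla^a_s+J\nabla^a_t)\xi+(\nabla_\xi J)v_t+\Lambda_u\alpha\\
(\nabla^a_s-\ii\nabla^a_t)\alpha+\Lambda_u^*\xi\end{pmatrix}.
\end{equation}
The real part of the second row is $\mc L_\bv^*$, and its imaginary part linearizes $F_a+\mu(u)$.

\subsection{Asymptotic behavior}

A \emph{framing} is a smooth map $k:C_R\to K$, for some $R\geq1$. It is the clutching function of a smooth $K$-bundle $P\to\PP$ that extends $\C\times K$. In the trivialization near $\infty$ a gauged map $\bv$ becomes
\[
\ck\bv=(\ck u,\ck a):=k^{-1}\cdot\bv|_{C_R}.
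\]
The next two propositions are proved in Section \ref{sec4}. They apply to a single vortex by taking a constant sequence.

\begin{prop}\label{decay}
If $\bv_i\to\bv_\infty$ in c.c.t.\ and $1<\gamma<2$, then $e(\bv_i)(z)\le C|z|^{-2\gamma}$ with $C$ independent of $z$ and of $i\le\infty$.
\end{prop}

\begin{prop}\label{unitary}
Let $\bv_i\to\bv_\infty$ in c.c.t. After discarding finitely many terms and applying gauge transformations to the $\bv_i$ with $i<\infty$, we have $\bv_i\to\bv_\infty$ in $C^\infty_\loc$, and there is a framing $k:C_R\to K$ with the following properties.
\begin{enumerate}
\item $\ck u_\infty(z)$ tends to a point $x\in\mu^{-1}(0)$ as $z\to\infty$, and all $\ck u_i$ take values in a compact subset of one coordinate chart around $x$.
\item For each $\gamma<2$ there is $C$ such that, for all $i\le\infty$ and $|z|\ge R+2$,
\[
|d\ck u_i(z)|+|\ck a_i(z)|+\|\nabla\ck a_i\|_{L^3(B_1(z))}\le C|z|^{-\gamma}.
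\]
\end{enumerate}
\end{prop}

In particular, the map $u$ of an affine vortex extends to a continuous section of $P\times_KX$ over $\PP$. Any two such extensions are isomorphic, because the action is free near $x$. The class of this section in $H_2^K(X;\mathbb Z)$ is the class $\beta$ of the vortex, and $\langle c_1^K(TX),\beta\rangle$ is the degree of the resulting extension of $u^*TX$ to $\PP$.

\subsection{Weighted Sobolev spaces}

Call $(p,\delta)$ \emph{admissible} if $p>2$ and $1-2/p<\delta<1$. Put $\rho=(1+|z|^2)^{1/2}$ and $\|f\|_{p,\delta}=\|\rho^\delta f\|_{L^p}$. This norm defines $L^{p,\delta}$, and $W^{j,p,\delta}$ consists of the functions whose derivatives of order at most $j$ lie in $L^{p,\delta}$. By H\"older's inequality,
\begin{equation}\label{holder}
L^{p,\delta}\subset L^{p',\delta'}\quad\text{if } p'\le p \text{ and } \delta'+2/p'<\delta+2/p .
\end{equation}
For admissible pairs, $L^{p,\delta}\subset L^2$, and $\rho^{-\gamma}\in L^{p,\delta}$ when $\gamma$ is close to $2$. We also use the Banach spaces
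\[
\W^1=\{f\in L^\infty: df\in L^{p,\delta}\},\quad
\W^2=\{f\in L^\infty: df\in W^{1,p,\delta}\},\quad
\W^0=L^{p,\delta}+\W^1,
\]
the last with the norm $\inf\{\|f_0\|_{p,\delta}+\|f_1\|_{\W^1}: f=f_0+f_1\}$. Smooth functions on $\PP$ lie in $\W^2$ and multiply each of these spaces into itself. So local trivializations define the corresponding spaces of sections of a vector bundle over $\PP$.

\begin{lemma}\label{spaces}
Let $(p,\delta)$ be admissible.
\begin{enumerate}
\item $\W^1$ embeds compactly in $C^0(\PP)$. The spaces $\W^1$ and $\W^2$ are Banach algebras, and $W^{1,p,\delta}$ is an ideal of $\W^1$ whose elements vanish at $\infty$.
\item Multiplication by a function in $L^{p,\delta}$ is compact as a map $\W^1\to L^{p,\delta}$. Multiplication by a bounded function tending to $0$ at $\infty$ is compact as a map $W^{1,p,\delta}\to L^{p,\delta}$.
\item For $c>0$, the operator $c-\Delta$ is an isomorphism $W^{2,p,\delta}\to L^{p,\delta}$ and an isomorphism $\W^2\to\W^0$.
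\item For a holomorphic vector bundle $H\to\PP$, the operator $\partial_{\bar z}:\W^1(H)\to L^{p,\delta}(H)$ is Fredholm of real index $2(\operatorname{rank}H+\deg H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Morrey's inequality and scaling, the oscillation of $f$ on $\{r\le|z|\le2r\}$ is at most $Cr^{1-2/p-\delta}\|df\|_{p,\delta}$ for $r\ge1$. Summing over dyadic annuli shows that bounded subsets of $\W^1$ are equicontinuous on $\PP$, and that $\|f-f(\infty)\|_{L^\infty}\le C\|df\|_{p,\delta}$. The Sobolev inequality on unit discs gives $|f|\le C\rho^{-\delta}\|f\|_{W^{1,p,\delta}}$. The rest is the Leibniz rule.

(2) This follows from (1) and from Rellich's theorem, respectively.

(3) The map $c-\Delta:W^{2,p}\to L^p$ is an isomorphism, and its inverse is convolution with a function $G\in L^1$ \cite[Chapter V, \S3]{Stein70}. Conjugation by the equivalent weight $(1+\epsilon^2|z|^2)^{\delta/2}$ changes the operator by $O(\epsilon)$ in norm. This gives the first claim. If $f\in\W^1$, then $G*f$ is bounded and $d(G*f)=G*df\in W^{2,p,\delta}$. So $G*{}$ maps both summands of $\W^0$ into $\W^2$. Finally, $c-\Delta$ is injective on tempered distributions.

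(4) By a theorem of Stein \cite{Stein57}, a singular integral operator on the plane that is bounded on $L^p$ and has kernel $O(|z-w|^{-2})$ is also bounded in the norm $\||z|^\delta f\|_{L^p}$, provided $-2/p<\delta<2-2/p$. Hence the Cauchy transform $f\mapsto(\pi z)^{-1}*f$ extends from $C_0^\infty$ to a right inverse $L^{p,\delta}\to\W^1$ of $\partial_{\bar z}$. Also, a local $\W^1$ solution of $\partial_{\bar z}f=0$ is holomorphic, even at $\infty$. So the sheaves of sections locally of class $\W^1$ and $L^{p,\delta}$ form a fine resolution of the sheaf of holomorphic sections of $H$. The kernel and cokernel are therefore $H^0(\PP,H)$ and $H^1(\PP,H)$, and Riemann--Roch gives the index.
\end{proof}

\section{Proof of Main Theorem}\label{sec3}

Let $\bv$ be an affine vortex and $(p,\delta)$ an admissible pair. Following \cite{Ziltener_book, VX}, let $\hat{\mc B}_\bv^{p,\delta}$ be the space of $(\xi,\alpha)$ of class $W^{1,p}_\loc$ for which
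\begin{equation}\label{norm}
\|\xi\|_{L^\infty}+\|\nabla^a\xi\|_{p,\delta}+\|\Lambda_u^*\xi\|_{p,\delta}+\|\alpha\|_{p,\delta}+\|\nabla^a\alpha\|_{p,\delta}
\end{equation}
is finite, and let $\hat{\mc E}_\bv^{p,\delta}=L^{p,\delta}(u^*TX\oplus\mf g)$. The following is proved in Section \ref{sec5}.

\begin{prop}\label{fredholm}
If $\bv$ represents $\beta$, then $\hat{\mc D}_\bv:\hat{\mc B}_\bv^{p,\delta}\to\hat{\mc E}_\bv^{p,\delta}$ is Fredholm of index $2n-2m+2\langle c_1^K(TX),\beta\rangle$. If it is onto for one admissible pair, then it is onto for all of them.
\end{prop}

\begin{defn}\label{defreg}
The vortex $\bv$ is \emph{regular} if this operator is onto for all admissible pairs.
\end{defn}

\subsection{The configuration space}

For the rest of this section we take $(p,\delta)=(3,2/3)$. Then the norm $\|\cdot\|_{p,\delta}$ on $1$-forms is equivalent to the $L^3$ norm of the round sphere, and so
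\[
\W^1=W^{1,3}(\PP).
\]
Fix a framing $k$, with bundle $P$ and adjoint bundles $\mf k_P$ and $\mf g_P$. Let $\mc B_k$ be the set of gauged maps of class $W^{1,3}_\loc$ such that $u$ extends to a $W^{1,3}$ section of $P\times_KX$ over $\PP$ and $\ck a\in W^{1,p,\delta}(C_R)$. This is the product of a standard Banach manifold of sections and an affine Banach space. Its tangent spaces and charts are
\[
T_\bv\mc B_k=\W^1(u^*TX)\oplus W^{1,p,\delta}(\mf g_P),\qquad \exp_\bv(\xi,\alpha)=(\exp_u\xi,a+\alpha).
\]
Let $\mc G_k$ be the group of $g\in W^{2,3}_\loc(\C,K)$ such that $k^{-1}gk$ is of class $\W^2$ on $C_R$. By Lemma \ref{spaces}(1), it is a Banach Lie group with Lie algebra $\W^2(\mf k_P)$, and it acts smoothly on $\mc B_k$.

The vortex equation defines a section
\[
\mc F(\bv)=\big(v_s+Jv_t,\ F_a+\mu(u)\big)\in\mc E_\bv:=L^{p,\delta}(u^*TX)\oplus\W^0(\mf k_P)
\]
with $\mc G_k$-invariant zero set. This section is smooth. Indeed, its first component is the usual Cauchy--Riemann section on $\PP$, with values in $L^3$ forms, plus a term linear in the connection. In the second component, $a\mapsto F_a\in L^{p,\delta}$ is a continuous quadratic polynomial, and $u\mapsto\mu(u)\in\W^1$ is composition with a smooth map.

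\begin{lemma}\label{proper}
\begin{enumerate}
\item Let $\bw\in\mc B_k$ and $g\in W^{2,3}_\loc(\C,K)$, and suppose $g\cdot\bw\in\mc B_{k'}$. Then $k'^{-1}gk$ is of class $\W^2$ near $\infty$. Hence $g$ defines a diffeomorphism $\mc B_k\to\mc B_{k'}$, and $g\in\mc G_k$ if $k=k'$.
\item Let $\bv\in\mc B_k$ be an affine vortex and $g_i\in\mc G_k$. If $\bw_i\to\bv$ and $g_i\cdot\bw_i\to\bv$ in $\mc B_k$, then $g_i\to1$ in $\mc G_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use \eqref{gauge} on a large disc and in the trivializations near $\infty$, where the connection forms lie in $W^{1,p,\delta}$.

(1) Since $g$ is bounded, \eqref{gauge} gives $g\in\W^1$. By the ideal property it then gives $dg\in W^{1,p,\delta}$.

(2) In the same way, $g_i$ is bounded in $\W^1$. So any subsequence has a further subsequence that converges uniformly. By \eqref{gauge} it converges in $\W^1$, and then in $\W^2$. The limit $g$ fixes $\bv$. It equals $1$ near $\infty$, where $u$ takes values in the free locus. It is also parallel, so $g\equiv1$.
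\end{proof}

Taking $g=1$ in (1), we see that any two of the manifolds $\mc B_k$ are either disjoint or equal.

\begin{prop}\label{converge}
Every affine vortex $\bv$ lies in some $\mc B_k$. If $\bv_i\to\bv$ in c.c.t., then $g_i\cdot\bv_i\to\bv$ in $\mc B_k$ for suitable smooth gauge transformations $g_i$, defined for large $i$.
\end{prop}

\begin{proof}
Apply Proposition \ref{unitary} with $\gamma=3/2$. Summing over unit discs, the $L^{p,\delta}(C_r)$ norms of $d\ck u_i$, $\ck a_i$ and $\nabla\ck a_i$ are $O(r^{-1/6})$, uniformly in $i\le\infty$. Together with convergence in $C^\infty_\loc$, this proves both claims.
\end{proof}

From now on $\mc B$ and $\mc G$ denote the manifold containing a given affine vortex $\bv$ and its gauge group. The second linear result is proved in Section \ref{sec6}.

\begin{prop}\label{coulomb}
The operator $\mc L_\bv^*\mc L_\bv:\W^2(\mf k_P)\to\W^0(\mf k_P)$ is an isomorphism.
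\end{prop}

Thus $\mc L_\bv^*:T_\bv\mc B\to\W^0(\mf k_P)$ is onto, and
\begin{equation}\label{split}
T_\bv\mc B=\im\mc L_\bv\oplus\ker\mc L_\bv^*.
\end{equation}
We can now check that enlarging the spaces has not changed the linear theory.

\begin{lemma}\label{compare}
The restriction $\mc D_\bv:\ker\mc L_\bv^*\to\mc E_\bv$ has the same kernel as the operator $\hat{\mc D}_\bv$ of Proposition \ref{fredholm}, and an isomorphic cokernel. The vortex $\bv$ is regular if and only if $\mc D_\bv:T_\bv\mc B\to\mc E_\bv$ is onto.
\end{lemma}

\begin{proof}
Formula \eqref{Dhat} defines a bounded operator
\[
\tilde{\mc D}:T_\bv\mc B\to\tilde{\mc E}:=L^{p,\delta}(u^*TX)\oplus\W^0(\mf g_P).
\]
In a frame of $TX$ near $\ck u(\infty)$, the coefficients of $\nabla^a$ are $O(|d\ck u|+|\ck a|)$ and so lie in $L^{p,\delta}$. Also $\ck a$ is bounded. Hence $\hat{\mc B}_\bv^{p,\delta}$ is the subspace of $T_\bv\mc B$ on which $\Lambda_u^*\xi\in L^{p,\delta}$. All other terms of \eqref{Dhat} lie in $L^{p,\delta}$ automatically, so
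\[
\tilde{\mc D}^{-1}\big(\hat{\mc E}_\bv^{p,\delta}\big)=\hat{\mc B}_\bv^{p,\delta}.
\]
Given $f\in\W^1(\mf g_P)$, put $\xi=\chi\Lambda_u(\Lambda_u^*\Lambda_u)^{-1}f$, where $\chi$ is a cutoff function supported near $\infty$ and equal to $1$ on a smaller neighborhood. Then $\tilde{\mc D}(\xi,0)-(0,f)\in\hat{\mc E}_\bv^{p,\delta}$. Therefore
\[
\im\tilde{\mc D}+\hat{\mc E}_\bv^{p,\delta}=\tilde{\mc E}.
\]
These two identities identify the kernel and cokernel of $\hat{\mc D}_\bv$ with those of $\tilde{\mc D}=(\mc D_\bv,\mc L_\bv^*)$. Since $\mc L_\bv^*$ is onto, the first claim follows. The second follows from the first, Proposition \ref{fredholm}, \eqref{split}, and the identity $\mc D_\bv\mc L_\bv=0$, which expresses gauge invariance.
\end{proof}

\subsection{Constructing the local charts}

For any affine vortex $\bv$ and small $\epsilon>0$, let $\Sigma_\bv$ be the image under $\exp_\bv$ of the open $\epsilon$-ball in $\ker\mc L_\bv^*$, and put
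\[
U_\bv=\Sigma_\bv\cap\mc F^{-1}(0).
\]

\begin{prop}\label{chart}
For $\epsilon$ sufficiently small the following hold.
\begin{enumerate}
\item The action map $\mc G\times\Sigma_\bv\to\mc B$ is a diffeomorphism onto an open set. In particular there is a smooth projection $\pi_\bv:\mc G\cdot\Sigma_\bv\to\Sigma_\bv$.
\item The points of $U_\bv$ are affine vortices in the same class $\beta$ as $\bv$. A sequence that converges in $U_\bv$ converges in c.c.t.
\item The map $\Phi_\bv:U_\bv\to M$, $\bw\mapsto[\bw]$, is a homeomorphism onto an open set.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By \eqref{split}, the injectivity of $\mc L_\bv$ and the inverse function theorem, the action map is an open embedding on $\mc O\times\Sigma_\bv$, for some neighborhood $\mc O$ of $1$ and small $\epsilon$. By Lemma \ref{proper}(2) we can shrink $\epsilon$ so that any $g\in\mc G$ carrying a point of $\Sigma_\bv$ into $\Sigma_\bv$ lies in $\mc O$. Such a $g$ then equals $1$. So the action map is injective, and by equivariance it is a local diffeomorphism everywhere.

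(2) On $\C$, a point $(u',a+\alpha)$ of $U_\bv$ solves a system of the form
\[
\partial_su'+J(u')\partial_tu'=f_1(z,u',\alpha),\qquad \partial_z\alpha=f_2(z,u',\alpha),
\]
where $f_1$ and $f_2$ are fixed smooth functions. Recall the interior estimate \cite[Proposition B.4.9]{MS}: if $j\ge1$, $I^2=-1$, and $I$, $f$ and $\partial_sf+I\partial_tf$ are bounded in $W^{j,3}$ on a disc, then $f$ is bounded in $W^{j+1,3}$ on smaller discs. By induction on $j$, the points of $U_\bv$ are smooth, and a convergent sequence in $U_\bv$ converges in $C^\infty_\loc$. The maps converge uniformly on $\PP$, so their images lie in one compact set. The energy of a solution equals $\|v_s\|_{L^2}^2+\|F_a\|_{L^2}^2$, which is finite and continuous on $\mc B$ because $L^{p,\delta}\subset L^2$. Finally, all sections in $\Sigma_\bv$ are homotopic.

(3) The map $\Phi_\bv$ is injective by (1) and Lemma \ref{proper}(1), and it is continuous by (2). Suppose that $\bv_i\to\bw\in U_\bv$ in c.c.t. By Proposition \ref{converge}, applied at $\bw$, we may assume that $\bv_i\to\bw$ in $\mc B$. For large $i$ the point $\pi_\bv(\bv_i)$ is then defined, lies in $U_\bv$ and represents $[\bv_i]$, and these points converge to $\bw$. So $\Phi_\bv$ takes open sets to open sets.
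\end{proof}

Now let $\bv$ be regular. By Lemma \ref{compare}, Proposition \ref{fredholm} and the implicit function theorem, for small $\epsilon$ the set $U_\bv$ is a submanifold of $\Sigma_\bv$ of the dimension stated in Theorem \ref{main}. Surjectivity of the vertical derivative of $\mc F$ is an open condition. So, by Lemma \ref{compare} again, we may shrink $\epsilon$ so that every point of $U_\bv$ is regular. Thus $M^K(\C,X;\beta)^{\rm reg}$ is open in $M$ and is covered by the charts $\Phi_\bv$, which are homeomorphisms for the compact convergence topology.

\subsection{Constructing transition functions}

Let $\bv$ and $\bv'$ be regular, and suppose that $g\cdot\bw\in U_{\bv'}$ for some $\bw\in U_\bv$ and some smooth gauge transformation $g$. By Lemma \ref{proper}(1), $g$ is a diffeomorphism between the two configuration spaces. Near $\bw$ we have
\[
\Phi_{\bv'}^{-1}\circ\Phi_\bv=\pi_{\bv'}\circ g,
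\]
which is smooth. So the charts form a smooth atlas.

It remains to check the two topological axioms. If two points have no disjoint neighborhoods, then by Proposition \ref{chart} some sequence converges to both in c.c.t. That is, $\bv_i\to\bv$ and $g_i\cdot\bv_i\to\bv'$ in $C^\infty_\loc$ for suitable representatives. By \eqref{gauge}, a subsequence of $g_i$ converges to some $g$ with $g\cdot\bv=\bv'$. Hence the space is Hausdorff.

The affine vortices with image in a given compact set, topologized by convergence in $C^\infty_\loc$ together with convergence of the energy, form a separable metrizable space that maps continuously to $M$. Countably many of these images cover $M$. So every subset of $M$ is Lindel\"of, and countably many charts suffice. This proves Theorem \ref{main}. \qed

\section{Proof of Propositions \ref{decay} and \ref{unitary}}\label{sec4}

All vortices in this section have image in a fixed compact invariant set $Z\subset X$. We abbreviate $\nabla=\nabla^a$, $\mu=\mu(u)$, $L=L_u$, $e=e(\bv)$ and $|v|=|v_s|=|v_t|$.

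\begin{lemma}\label{bochner}
There is a constant $C$, depending only on $Z$, such that
\[
|\nabla_sv_s+J\nabla_tv_s|\le C(|\mu|+|v|^2),\qquad \Delta e\ge-Ce^2 .
\]
\end{lemma}

\begin{proof}
Let ${\rm Rm}$ be the curvature tensor of $X$. We have
\[
\nabla_sv_t-\nabla_tv_s=LF_a,\qquad [\nabla_s,\nabla_t]\xi={\rm Rm}(v_s,v_t)\xi+\nabla_\xi\mc X_{F_a},
\]
and $\nabla_s(T\circ u)=\nabla_{v_s}T$ for every equivariant tensor $T$ on $X$, such as $J$, $L$ or $\mu$. Each identity is immediate in a gauge in which $a$ vanishes at the point in question. Since $v_t=Jv_s$ and $F_a=-\mu$, it follows that
\[
\nabla_sv_t-\nabla_tv_s=-L\mu,\qquad \nabla_sv_s+\nabla_tv_t=JL\mu+Q,
\]
where $Q=(\nabla_{v_t}J)v_s-(\nabla_{v_s}J)v_t$. This gives the first estimate. Moreover $\nabla_s\mu=(JL)^*v_s$ and $\nabla_t\mu=L^*v_s$. Therefore
\begin{align*}
(\nabla_s^2+\nabla_t^2)v_s&=\nabla_s(JL\mu+Q)+\nabla_t(L\mu)-[\nabla_s,\nabla_t]v_t\\
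&=\Lambda_u\Lambda_u^*v_s+O\big(|v|(|\mu|+|v|^2+|\nabla v_s|)\big),\\
(\nabla_s^2+\nabla_t^2)\mu&=d\mu(JL\mu+Q)+O(|v|^2)=L^*L\mu+O(|v|^2).
\end{align*}
Pairing these with $v_s$ and $\mu$ gives
\[
\tfrac12\Delta e\ge|\nabla v_s|^2+|L\mu|^2-C|v|^2\big(|\mu|+|v|^2+|\nabla v_s|\big).
\]
Since $L$ is injective along $\mu^{-1}(0)$, on $Z$ we have $|L\mu|^2\ge c|\mu|^2-C|\mu|^4$ for some $c>0$. Young's inequality now gives the second estimate.
\end{proof}

\begin{proof}[Proof of Proposition \ref{decay}]
We drop the index $i$ and write $E(r)=\int_{C_r}e$. The densities converge uniformly on compact sets and the total energies converge. Hence it suffices to consider large $|z|$, and $E(r)=o(1)$. Here and below, $o(1)$ tends to $0$ as $r\to\infty$ uniformly in $i\le\infty$.

The mean value inequality \cite[Lemma 4.3.2]{MS} says that if $w\ge0$ and $\Delta w\ge-Cw^2$ on $B_r(z)$, and $\int_{B_r(z)}w<\pi/(8C)$, then $w(z)\le\frac{8}{\pi r^2}\int_{B_r(z)}w$. So for large $|z|$,
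\begin{equation}\label{mean}
e(z)\le\frac{32}{\pi|z|^2}\,E(|z|/2).
\end{equation}
In particular $\mu(u)\to0$. For large $r$, therefore, $u(C_r)$ lies in a fixed compact subset of the open set $Y\subset X$ on which $K$ acts freely.

Give $Y/K$ the quotient metric, and let $\bar u$ be the projection of $u$. Let $\Theta$ be the $\mf k$-valued $1$-form on $Y$ that satisfies $\Theta(\mc X_h)=h$ and vanishes on vectors normal to the orbits. The form $\omega+d\langle\mu,\Theta\rangle$ is invariant and horizontal, so it descends to a closed form $\bar\omega$ on $Y/K$. Its value on a pair of unit vectors is at most $1+O(|\mu|)$. Expanding $|v|^2=\omega(v_s,v_t)$ and using $F_a=-\mu$, we get
\begin{equation}\label{exact}
e\,ds\wedge dt=u^*\omega-d\langle\mu,a\rangle=\bar u^*\bar\omega-d\langle\mu,\Theta(d_au)\rangle .
\end{equation}

By \eqref{mean}, the loop $\ell_r(\theta)=\bar u(re^{\ii\theta})$ has speed $|\ell_r'|\le r|v|=o(1)$. Let $\mc A(r)$ be the integral of $\bar\omega$ over a small disc bounding $\ell_r$. It does not depend on the disc, since $\bar\omega$ is exact on small balls. In normal coordinates at $\ell_r(0)$, take the disc to be the cone over $\ell_r$ from its mean value $y$. Wirtinger's inequality gives
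\[
|\mc A(r)|\le\frac{1+o(1)}2\int_0^{2\pi}|\ell_r-y|\,|\ell_r'|\,d\theta\le\frac{1+o(1)}2\int_0^{2\pi}r^2|v|^2\,d\theta .
\]
Put $b(r)=\mc A(r)-\int_{|z|=r}\langle\mu,\Theta(d_au)\rangle$. By \eqref{exact} and Stokes' theorem, $b'=-E'$. Since $-E'(r)=\int_0^{2\pi}e\,r\,d\theta$ and $|\mu||v|\le e$, we have
\[
|b(r)|\le\Big(\frac{1+o(1)}2\,r+C\Big)\big(-E'(r)\big).
\]
The right side tends to $0$ by \eqref{mean}, so $b=-E$. As $\gamma<2$, it follows that $rE'(r)\le(2-2\gamma)E(r)$ beyond some radius independent of $i$. Hence $E(r)\le Cr^{2-2\gamma}$, and \eqref{mean} finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{unitary}]
We may assume that $\bv_i\to\bv_\infty$ in $C^\infty_\loc$. By Proposition \ref{decay}, $|d\bar u_i|\le C|z|^{-3/2}$ near $\infty$. Integrating along rays and circles, we find that $\bar u_i(C_r)$ has diameter $O(r^{-1/2})$, uniformly in $i$. In particular $\bar u_\infty$ converges at $\infty$ to the orbit of a point $x\in\mu^{-1}(0)$.

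In a coordinate chart around $x$, choose a small closed disc $S$ centered at $x$ and complementary to the orbit. Then $K\times S\to K\cdot S$ is a diffeomorphism onto a neighborhood of the orbit. Let $\kappa:K\cdot S\to K$ be the projection. By the diameter bound and pointwise convergence, there is $R$ such that $u_i(C_R)\subset K\cdot S$ for all large $i$. Put
\[
k_i=\kappa\circ u_i|_{C_R},\qquad k=k_\infty .
\]
Then $kk_i^{-1}\to1$ in $C^\infty_\loc(C_R)$. For large $i$, let $g_i$ equal $1$ for $|z|\le R$, equal $kk_i^{-1}$ on $C_{2R}$, and equal $\exp(\chi\log(kk_i^{-1}))$ in between, where $\chi$ is a fixed cutoff function. Then $g_i\to1$ in $C^\infty_\loc$. Replace $\bv_i$ by $g_i\cdot\bv_i$ and $R$ by $2R$. Now every $\ck u_i$ takes values in $S$, which proves (1).

For (2) we drop the index $i$. The formula
\[
d_{\ck a}\ck u=d\ck u+L_{\ck u}\ck a
\]
is the decomposition of $d_{\ck a}\ck u$ along $TX|_S=TS\oplus\im L$. So $d\ck u$ and $\ck a$ are the images of $d_{\ck a}\ck u$ under fixed smooth bundle maps over $S$. Let $f$ be the vector $\ck v_s$ written in a unitary frame of $TX|_S$. Then
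\[
|d\ck u|+|\ck a|\le C|f|,\qquad |\nabla\ck a|\le C(|df|+|f|^2).
\]
The coefficients of the covariant derivative in this frame are $O(|f|)$. Thus Lemma \ref{bochner} and Proposition \ref{decay} give $|f|+|\partial_{\bar z}f|\le C|z|^{-\gamma}$. The Calder\'on--Zygmund estimate
\[
\|df\|_{L^3(B_1(z))}\le C\big(\|\partial_{\bar z}f\|_{L^3(B_2(z))}+\|f\|_{L^3(B_2(z))}\big)
\]
completes the proof.
\end{proof}

\section{Proof of Proposition \ref{fredholm}}\label{sec5}

Let $(p,\delta)$ be any admissible pair, and put $q=\langle c_1^K(TX),\beta\rangle$. Take $k$ and $x$ from Proposition \ref{unitary}, and choose $\gamma<2$ with $\rho^{-\gamma}\in L^{p,\delta}$.

Near $x$, choose a unitary frame of $TX$ whose first $m$ vectors span $\im\Lambda$. For large $R$, we use this frame and the gauge $\ck\bv$ to write $\xi=(\xi',\xi'')\in\C^m\oplus\C^{n-m}$ and $\alpha\in\mf g\cong\C^m$ on $C_R$. There $\nabla^a=d+O(|z|^{-\gamma})$ and $v_t=O(|z|^{-\gamma})$, while $\Lambda_{\ck u}$ is an $m\times m$ matrix tending to the invertible matrix $\Lambda_x$. So on $C_R$ the norm \eqref{norm} is equivalent to
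\[
\|(\xi',\alpha)\|_{W^{1,p,\delta}}+\|\xi''\|_{\W^1}.
\]
Moreover, $\hat{\mc D}_\bv$ acts there as $2\partial_{\bar z}$ on $\xi''$ and as
\[
D_0=\begin{pmatrix}2\partial_{\bar z}&\Lambda_x\\ \Lambda_x^*&2\partial_z\end{pmatrix}
\]
on $(\xi',\alpha)$, up to terms of order zero of the form $O(|z|^{-\gamma})\,\xi''+o(1)(\xi',\alpha)$.

Add to $\hat{\mc D}_\bv$ the summand $2\partial_{\bar z}:\W^1\to L^{p,\delta}$ on a trivial line bundle, which has index $2$, and count the new component as part of $\xi''$. Put $H=\mc O(q)\oplus\mc O^{n-m}$. Complex vector bundles on $\PP$ are classified by rank and degree, and $\mf g_P$ has degree $0$ because it is a complexification. So our frames near $\infty$ extend to isomorphisms
\[
u^*TX\oplus\C\cong\C^m\oplus H,\qquad \mf g_P\cong\C^m,
\]
smooth over $\C$, under which the frame used for $\xi''$ becomes a holomorphic frame of $H$ near $\infty$. The enlarged operator now differs from
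\[
D_0\oplus2\partial_{\bar z}:W^{1,p,\delta}(\C^{2m})\oplus\W^1(H)\to L^{p,\delta}(\C^{2m})\oplus L^{p,\delta}(H)
\]
by an operator of order zero, which is compact by Lemma \ref{spaces}(2).

Let $D_0^*$ be the formal adjoint of $D_0$. Then
\[
D_0D_0^*=D_0^*D_0=\operatorname{diag}(\Lambda_x\Lambda_x^*,\Lambda_x^*\Lambda_x)-\Delta,
\]
and the constant matrix here is positive definite. By Lemma \ref{spaces}(3), $D_0$ has the right inverse $D_0^*(D_0D_0^*)^{-1}$. It is also injective, since $D_0^*D_0$ is injective on tempered distributions. By Lemma \ref{spaces}(4), $\hat{\mc D}_\bv$ is therefore Fredholm of index
\[
2(n-m+1+q)-2=2n-2m+2q.
\]

Finally, suppose that $(p,\delta)$ and $(p',\delta')$ are admissible and related as in \eqref{holder}. Passing from the first pair to the second enlarges the domain and the target. So the kernel can only grow. The cokernel can only shrink, since the first target is dense in the second. As the indices agree, the cokernels have the same dimension. Any two admissible pairs are related in this way to a common third one: take $p'$ to be the smaller exponent and $\delta'$ close to $1-2/p'$. \qed

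\section{Proof of Proposition \ref{coulomb}}\label{sec6}

We may complexify the operator and trivialize $\mf g_P$ unitarily over $\PP$. Then $\nabla^a=d+A$ with $A\in W^{1,p,\delta}$. The matrix $T=L_u^*L_u$ is of class $\W^1$, and $T(\infty)$ is positive definite. We have
\[
\mc L_\bv^*\mc L_\bv h=(T(\infty)-\Delta)h-2A\cdot dh-(\operatorname{div}A+A\cdot A)h+(T-T(\infty))h .
\]
The first term is an isomorphism $\W^2\to\W^0$, by Lemma \ref{spaces}(3). The second and third terms are compact as maps into $L^{p,\delta}$, by Lemma \ref{spaces}(2). The last term is compact as a map into $\W^1$. Indeed, it is compact into $L^\infty$ by Lemma \ref{spaces}(1), and its derivative $(dT)h+(T-T(\infty))\,dh$ is compact into $L^{p,\delta}$ by Lemma \ref{spaces}(2). So $\mc L_\bv^*\mc L_\bv$ is Fredholm of index $0$.

An element $h$ of the kernel is smooth on $\C$ by elliptic regularity, and satisfies
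\[
\tfrac12\Delta|h|^2=|\nabla^ah|^2+|L_uh|^2 .
\]
A bounded subharmonic function on the plane is constant. Hence $|h|$ is constant and $L_uh=0$. Since $L_u$ is injective near $\infty$, we conclude that $h=0$. \qed

\end{document}
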